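# The largest good measure, without capacity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $g$ be continuous, nondecreasing and zero on $(-\infty,0]$. A finite measure $\mu$ is called good if the Dirichlet problem for $-\Delta u+g(u)=\mu$ can be solved. Brezis, Marcus and Ponce proved that the good measures below any given $\mu$ have a largest element $\mu^*$, which is obtained by truncating $g$. We give a short proof of their theorem that uses no capacity, no quasicontinuous representatives and no inverse maximum principle. The idea is to cut the approximate solutions at the variable height $(1-\varepsilon)v+1/\varepsilon$, where $v$ is the solution for a competing good measure.

**Contents**

0. Introduction
1. Truncation along a solution. Proofs of Proposition 1 and Theorem 1
2. Where mass is lost. Proof of Theorem 2
3. Radial mollifiers. Proof of Theorem 3

Appendix A: Proofs of the two standard lemmas

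References

## 0. Introduction

Throughout, $\Omega$ is a smooth bounded domain in $\mathbb R^N$, $N\ge1$, and $g:\mathbb R\to\mathbb R$ is continuous, nondecreasing and zero on $(-\infty,0]$. Consider
$$
\begin{cases}-\Delta u+g(u)=\mu&\text{in }\Omega,\\ u=0&\text{on }\partial\Omega,\end{cases}\tag{0.1}
$$
where $\mu$ belongs to the space $\mathcal M(\Omega)$ of finite signed Borel measures on $\Omega$. Brezis-Strauss [BS] solved (0.1) for all data in $L^1$, while Bénilan-Brezis [BB] found that there may be no solution when $\mu$ is a Dirac mass. The general case was analyzed by Brezis-Marcus-Ponce [BMP]. The purpose of this note is to give an elementary proof of their main theorem.

We keep their definitions. Let $C_0^2(\overline\Omega)$ be the space of functions in $C^2(\overline\Omega)$ that vanish on $\partial\Omega$. For $w,f\in L^1(\Omega)$ and $\nu\in\mathcal M(\Omega)$, the notation $-\Delta w+f\le\nu$ stands for
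$$
-\int_\Omega w\Delta\zeta+\int_\Omega f\zeta\le\int_\Omega\zeta\,d\nu\qquad\forall\zeta\in C_0^2(\overline\Omega),\ \zeta\ge0.\tag{0.2}
$$
The reverse inequality is defined in the same way, and equations are tested against every $\zeta\in C_0^2(\overline\Omega)$. A function $u\in L^1$ with $g(u)\in L^1$ is a *solution* of (0.1) if $-\Delta u+g(u)=\mu$, and a *subsolution* if $-\Delta u+g(u)\le\mu$. The measure $\mu$ is *good* if a solution exists.

Fix continuous nondecreasing functions $g_n$ such that
$$
0\le g_1\le g_2\le\dots\le g\qquad\text{and}\qquad g_n\to g\ \text{ pointwise}.\tag{0.3}
$$
When $N\ge2$ we also require $g_n(t)\le C_n(|t|^{p_n}+1)$ for some finite $p_n<\frac N{N-2}$. One may take $g_n=\min\{g,n\}$.

**Proposition 1** ([BMP]). *Let $\mu\in\mathcal M(\Omega)$. For each $n$, the equation*
$$
-\Delta u_n+g_n(u_n)=\mu\tag{0.4}
$$
*has exactly one solution. The sequence $(u_n)$ decreases, and its limit $u^*$ in $L^1$ is the largest subsolution of (0.1). In addition,*
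$$
\int_\Omega g(u^*)\le\|\mu\|_{\mathcal M},\qquad\Big|\int_\Omega u^*\Delta\zeta\Big|\le2\|\mu\|_{\mathcal M}\|\zeta\|_{L^\infty}\quad\forall\zeta\in C_0^2(\overline\Omega).\tag{0.5}
$$

By (0.5) and the Riesz representation theorem, the identity
$$
\mu^*=-\Delta u^*+g(u^*)\tag{0.6}
$$
defines an element of $\mathcal M(\Omega)$, the *reduced measure*. It is good by construction, and $\mu^*\le\mu$ because $u^*$ is a subsolution. The main theorem is the following.

**Theorem 1** ([BMP, Theorems 1 and 4]). *Among the good measures that are $\le\mu$, the largest is $\mu^*$. More generally,*
$$
\mu^*\ge\inf\{\mu,\lambda\}\qquad\text{for every good measure }\lambda.\tag{0.7}
$$

We prove (0.7) directly. Several other results of [BMP] can be read off from it.

**Corollary 1.** *A measure that lies below a good measure is good, and so is the supremum of two good measures. For all $\mu,\nu\in\mathcal M(\Omega)$ one has $(\mu^*-\nu^*)^+\le(\mu-\nu)^+$.*

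Indeed, (0.7) gives $\mu^*\ge\mu$ if $\mu\le\lambda$ or if $\mu=\sup\{\lambda_1,\lambda_2\}$, with $\lambda,\lambda_1,\lambda_2$ good. It also gives
$$
\nu^*\ge\inf\{\nu,\mu^*\}=\mu^*-(\mu^*-\nu)^+\ge\mu^*-(\mu-\nu)^+.
$$

The proof of Theorem 1 in [BMP] splits measures into a diffuse and a concentrated part with respect to Newtonian capacity. The diffuse parts are handled with quasicontinuous representatives [A] and the refined Kato inequality of Brezis-Ponce [BP]. The concentrated parts are compared by the inverse maximum principle of Dupaigne-Ponce [DP]. Ponce [P] later gave a proof based on Perron's method, in the spirit of the biting lemma, and Klimsiak [Kl1], [Kl2] gave probabilistic proofs. Those works cover more general nonlinearities or operators, which we do not consider. To our knowledge, all of them rely on the same splitting.

Our argument needs no such splitting, and functions only have to be defined almost everywhere. Apart from classical linear theory and Schauder's fixed point theorem, it uses only the elementary form of Kato's inequality, which we prove in Appendix A.

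**Remark 1.** We borrow two ideas from [BMP]. Lemma 1 of that paper passes to the limit in $\min\{u_n,k\}$, with $k$ constant, to identify the diffuse part of $\mu^*$. The proof of a stability result there (Theorem 13) multiplies a function by a factor less than $1$ in order to absorb an additive constant inside $g$. What we add is the use of the second device to choose the level in the first. We replace $k$ by
$$
V=(1-\varepsilon)v+\frac1\varepsilon,
$$
where $v$ is the solution with datum $\lambda$. Like a large constant, $V$ satisfies $g(V)\in L^1$ and tends to $+\infty$ as $\varepsilon\to0$. Unlike a constant, it retains the singularities of $v$, so the concentrated part needs no separate treatment.

Capacity appears only when one asks where $\mu-\mu^*$ is located. The answer given in [BMP] also follows quickly from (0.7).

**Theorem 2** ([BMP, Theorem 2]). *The measure $\mu-\mu^*$ is carried by a Borel set of zero Newtonian capacity.*

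Finally, the same truncation applies when $g$ is kept and $\mu$ is smoothed. Let $\rho_n\ge0$ be smooth, of integral $1$ and supported in $B_{1/n}$. Measures are extended by zero before convolution.

**Theorem 3.** *If the kernels $\rho_n$ are radial, then the solutions of (0.1) with data $\rho_n*\mu$ converge to $u^*$ in $L^1(\Omega)$.*

For convex $g$ this is contained in [BMP, Theorem 11], and Open problem 1 of [BMP] asks whether convexity can be dropped. Klimsiak [Kl3] replaced it by a uniform integrability condition, which holds for asymptotically convex $g$. Theorem 3 answers the question for radial kernels; we make no claim for other kernels.

Section 1 and Appendix A contain the whole proof of Theorem 1. Sections 2 and 3 are applications.

## 1. Truncation along a solution. Proofs of Proposition 1 and Theorem 1

Let $G(x,y)\ge0$ be the Green function of $-\Delta$ in $\Omega$. We use the following linear facts (see [St], [P]):

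- For $\nu\in\mathcal M(\Omega)$, the function $G\nu=\int_\Omega G(\cdot,y)\,d\nu(y)$ is the only $w\in L^1$ with $-\Delta w=\nu$.
- The operator $G:\mathcal M(\Omega)\to L^1(\Omega)$ is compact.
- If $N\ge2$, then $G\nu\in L^p$ for $1\le p<\frac N{N-2}$. If $N=1$, then $G\nu$ is bounded.

We also need two standard lemmas, both proved in Appendix A. The first is a form of Kato's inequality [K] in which the characteristic function multiplies an $L^1$ function, never a measure.

**Lemma 1.** *Let $w,f\in L^1(\Omega)$ and let $\nu\in\mathcal M(\Omega)$ be nonnegative. If $-\Delta w+f\le\nu$, then*
$$
-\Delta w^++\chi_{[w>0]}f\le\nu\qquad\text{and}\qquad\int_{[w>0]}f\le\|\nu\|_{\mathcal M}.
$$

**Lemma 2.** (a) *A solution $u$ of (0.1) lies above every subsolution, and is therefore unique. It satisfies $\int_\Omega g(u)\le\|\mu\|_{\mathcal M}$.*

(b) *If $g(G\mu)\in L^1(\Omega)$, then (0.1) has a solution.*

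The construction of $u^*$ follows [BMP].

*Proof of Proposition 1.* Since $g_n(G\mu)\in L^1$, Lemma 2 applied to $g_n$ shows that $u_n$ exists, is unique, and satisfies
$$
\int_\Omega g_n(u_n)\le\|\mu\|_{\mathcal M},\qquad\text{hence}\qquad\Big|\int_\Omega u_n\Delta\zeta\Big|\le2\|\mu\|_{\mathcal M}\|\zeta\|_{L^\infty}.\tag{1.1}
$$
By (0.3), both $u_{n+1}$ and every subsolution of (0.1) are subsolutions of (0.4), so they lie below $u_n$. One subsolution of (0.1) is the nonpositive function $-G\mu^-$. Therefore $(u_n)$ decreases, and converges a.e. and in $L^1$ to a function $u^*$ that lies above every subsolution of (0.1).

From $g_n(u^*)\le g_n(u_n)\le g(u_n)$ we get $g_n(u_n)\to g(u^*)$ a.e. Passing to the limit in (0.4) and (1.1) with Fatou's lemma, we find that $u^*$ is a subsolution and satisfies (0.5). $\square$

We come to the main point.

*Proof of Theorem 1.* It suffices to prove (0.7). Let $v$ be the solution of $-\Delta v+g(v)=\lambda$. Fix $0<\varepsilon<1$ and set
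$$
V=(1-\varepsilon)v+\frac1\varepsilon,\qquad\sigma=\inf\{\mu,\lambda\}-\varepsilon|\lambda|.
$$
Note that $\sigma\le\mu$ and $\sigma\le(1-\varepsilon)\lambda$.

*Step 1. Two properties of $V$.*

Since $V$ is a convex combination of $v$ and $\varepsilon^{-2}$, it does not exceed the larger of the two. Hence
$$
0\le g(V)\le g(v)+g(\varepsilon^{-2})\in L^1(\Omega).\tag{1.2}
$$
Every test function in (0.2) satisfies $-\int_\Omega\Delta\zeta=-\int_{\partial\Omega}\partial\zeta/\partial n\ge0$. Thus $-\Delta V\ge(1-\varepsilon)(\lambda-g(v))$, and so
$$
-\Delta V+g(v)\ge\sigma.\tag{1.3}
$$

*Step 2. An inequality for $z_n=\min\{u_n,V\}$.*

By (0.4) and (1.3),
$$
-\Delta(u_n-V)+g_n(u_n)-g(v)\le\mu-\sigma.
$$
The right-hand side is nonnegative, so Lemma 1 yields
$$
-\Delta(u_n-V)^++\chi_{[u_n>V]}\big(g_n(u_n)-g(v)\big)\le\mu-\sigma.
$$
Subtract this from (0.4). As $z_n=u_n-(u_n-V)^+$, we obtain
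$$
-\Delta z_n+\chi_{[u_n\le V]}\,g_n(u_n)+\chi_{[u_n>V]}\,g(v)\ge\sigma.
$$
The second term is at most $g(z_n)$. Since $u_n\le u_1$, the set $[u_n>V]$ is contained in $E_\varepsilon=[u_1+|v|>1/\varepsilon]$. Consequently
$$
-\Delta z_n+g(z_n)+\chi_{E_\varepsilon}g(v)\ge\sigma.\tag{1.4}
$$

*Step 3. Passage to the limit.*

As $n\to\infty$, we have $z_n\to z=\min\{u^*,V\}$ a.e. and in $L^1$. Because $0\le g(z_n)\le g(V)$, (1.2) and dominated convergence give $g(z_n)\to g(z)$ in $L^1$. Since $g(z)\le g(u^*)$, it follows from (1.4) that
$$
-\Delta z+g(u^*)+\chi_{E_\varepsilon}g(v)\ge\inf\{\mu,\lambda\}-\varepsilon|\lambda|.\tag{1.5}
$$
Now let $\varepsilon\to0$. The Lebesgue measure of $E_\varepsilon$ tends to $0$, and
$$
0\le u^*-z=(u^*-V)^+\le\chi_{E_\varepsilon}\big(|u^*|+|v|\big).
$$
Hence $z\to u^*$ and $\chi_{E_\varepsilon}g(v)\to0$ in $L^1$, and (1.5) becomes
$$
\mu^*=-\Delta u^*+g(u^*)\ge\inf\{\mu,\lambda\}.
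$$
The test functions include all nonnegative elements of $C_c^\infty(\Omega)$, so this is an inequality between measures. $\square$

## 2. Where mass is lost. Proof of Theorem 2

If $N=1$, every measure is good by Lemma 2(b), and $\mu^*=\mu$.

Let $N\ge2$ and $d=\operatorname{diam}\Omega$. Put $\Gamma(r)=r^{2-N}$ if $N\ge3$, and $\Gamma(r)=\log(2d/r)$ if $N=2$. On $(0,d]$ the function $\Gamma$ is positive and decreasing, and $\Gamma(r/2)\le2^{N-1}\Gamma(r)$. Also $G(x,y)\le C\,\Gamma(|x-y|)$. The potential
$$
U(x)=\int_\Omega\Gamma(|x-y|)\,d\mu^+(y)
$$
is superharmonic. Thus the Borel set $\Sigma=\{x\in\Omega\,;\,U(x)=\infty\}$ is polar, and polar sets have zero capacity (see [H, Chapter 7]).

Since $U$ is lower semicontinuous, $\Omega\setminus\Sigma$ is the union of the compact sets
$$
K_k=\{x\in\Omega\,;\,U(x)\le k,\ \operatorname{dist}(x,\partial\Omega)\ge1/k\},\qquad k=1,2,\dots
$$
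Fix $k$ with $K_k\neq\emptyset$, and let $\lambda$ be the restriction of $\mu^+$ to $K_k$. We bound $G\lambda$ by the classical nearest-point argument (see [L, Chapter I]). Given $x\in\Omega$, let $x'$ be a point of $K_k$ closest to $x$. Then $|x'-y|\le2|x-y|$ for all $y\in K_k$, and therefore
$$
G\lambda(x)\le2^{N-1}C\,U(x')\le2^{N-1}Ck.
$$
By Lemma 2(b), $\lambda$ is good. Now (0.7) gives
$$
0\le\mu-\mu^*\le(\mu-\lambda)^+\le\mu^+-\lambda.
$$
Hence $(\mu-\mu^*)(K_k)=0$ for every $k$, and $\mu-\mu^*$ is carried by $\Sigma$. $\square$

## 3. Radial mollifiers. Proof of Theorem 3

In this section $u_n$ denotes the solution of (0.1) with datum $\rho_n*\mu$, which exists by Lemma 2(b). Recall that $\int_\Omega\zeta\,(\rho_n*\nu)\to\int_\Omega\zeta\,d\nu$ for all $\nu\in\mathcal M(\Omega)$ and $\zeta\in C_0^2(\overline\Omega)$.

By Lemma 2(a) and the compactness of $G$, the sequence $(u_n)$ is relatively compact in $L^1$. Suppose that $u_n\to u$ in $L^1$ and a.e. along a subsequence. By Fatou's lemma, $u$ satisfies the estimates (0.5), and $\tilde\mu=-\Delta u+g(u)$ is a good measure with $\tilde\mu\le\mu$. Theorem 1 gives $\tilde\mu\le\mu^*$. It remains to prove $\tilde\mu\ge\mu^*$, since then $u=u^*$ by uniqueness.

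Let $K\subset\Omega$ be compact and let $\lambda$ be the restriction of $(\mu^*)^+=\sup\{\mu^*,0\}$ to $K$. This measure is good by Corollary 1. Let $v$ be the corresponding solution and put
$$
v_n=G\big(\rho_n*\lambda-g(v)\big).
$$
By the compactness of $G$, we have $v_n\to v$ in $L^1$. Since $G(x,\cdot)$ is superharmonic and $\rho_n$ is radial, the mean value inequality gives $G(\rho_n*\lambda)\le G\lambda$ as soon as $1/n<\operatorname{dist}(K,\partial\Omega)$. For such $n$,
$$
v_n\le v.\tag{3.1}
$$
After a further extraction, $v_n\to v$ a.e. and $|u_n|+|v_n|\le h$ for some $h\in L^1$.

With $V$ and $\sigma$ as in Section 1, set
$$
V_n=(1-\varepsilon)v_n+\frac1\varepsilon,\qquad z_n=\min\{u_n,V_n\},\qquad E_\varepsilon=[h>1/\varepsilon].
$$
Then $-\Delta V_n+g(v)\ge\rho_n*\sigma$, as in (1.3). Moreover $\rho_n*\sigma\le\rho_n*\mu$ and $[u_n>V_n]\subset E_\varepsilon$. The computation of Step 2 therefore gives
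$$
-\Delta z_n+g(z_n)+\chi_{E_\varepsilon}g(v)\ge\rho_n*\sigma.
$$
By (3.1) we still have $g(z_n)\le g(V)$, so Step 3 applies with $u$ in place of $u^*$. It yields $\tilde\mu\ge\inf\{\mu,\lambda\}$, and in particular $\tilde\mu\ge\mu^*$ on $K$. As $K$ is arbitrary, $\tilde\mu\ge\mu^*$. $\square$

## Appendix A: Proofs of the two standard lemmas

We derive Kato's inequality from the positivity of the resolvent. This idea comes from semigroup theory; see Simon [Si] and Arendt-Bénilan [AB]. It has the advantage that no cutoff near $\partial\Omega$ is needed.

For $t>0$, let $J=J_t$ be the integral operator whose kernel is the Dirichlet Green function of $I-t\Delta$. The kernel is symmetric and nonnegative, and $J1\le1$. Hence $\|J\nu\|_{L^1}\le\|\nu\|_{\mathcal M}$. If $\varphi\in C_c^\infty(\Omega)$, then $J\varphi\in C_0^2(\overline\Omega)$ and $-\Delta J\varphi=(\varphi-J\varphi)/t$. Green's representation formula reads
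$$
\frac{\zeta-J\zeta}t=-J(\Delta\zeta)\qquad\forall\zeta\in C_0^2(\overline\Omega).\tag{A.1}
$$
In particular $J\zeta\to\zeta$ uniformly as $t\to0$. By density, $Jf\to f$ in $L^1$ for every $f\in L^1$.

*Proof of Lemma 1.* Take $\zeta=J\varphi$ in (0.2), where $\varphi\in C_c^\infty(\Omega)$ is an arbitrary nonnegative function. By symmetry,
$$
\frac{w-Jw}t+Jf\le J\nu\quad\text{a.e.}
$$
Multiply by $\chi=\chi_{[w>0]}$. Since $\chi w=w^+$, $\chi Jw\le J(w^+)$ and $\chi J\nu\le J\nu$, we get
$$
\frac{w^+-J(w^+)}t+\chi Jf\le J\nu\quad\text{a.e.}\tag{A.2}
$$
Integrating (A.2) against a nonnegative $\zeta\in C_0^2(\overline\Omega)$, and using symmetry and (A.1), we find
$$
-\int_\Omega J(w^+)\Delta\zeta+\int_\Omega\chi\,(Jf)\,\zeta\le\int_\Omega J\zeta\,d\nu.
$$
Integrating (A.2) against $1$, and using $\int_\Omega J(w^+)\le\int_\Omega w^+$, we find $\int_\Omega\chi Jf\le\|\nu\|_{\mathcal M}$. Both assertions follow as $t\to0$. $\square$

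*Proof of Lemma 2.* (a) If $v$ is a subsolution, then $-\Delta(v-u)+g(v)-g(u)\le0$. Since $g(v)\ge g(u)$ on $[v>u]$, Lemma 1 gives $-\Delta(v-u)^+\le0$. Testing with $\zeta=G1$ yields $\int_\Omega(v-u)^+\le0$, that is, $v\le u$. The estimate is the second assertion of Lemma 1 with $w=u$, $f=g(u)$ and $\nu=\mu^+$.

(b) On the closed convex set $X=\{u\in L^1\,;\,u\le G\mu\}$ define $Tu=G(\mu-g(u))$. For $u\in X$ we have $0\le g(u)\le g(G\mu)\in L^1$. Hence $T$ maps $X$ into itself, is continuous by dominated convergence, and has relatively compact range. By Schauder's theorem $T$ has a fixed point, which solves (0.1). $\square$
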